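# Randomized Hamiltonian Monte Carlo with a polynomial potential is geometrically ergodic exactly when the tails are exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bou-Rabee and Sanz-Serna proved that randomized Hamiltonian Monte Carlo (RHMC) is geometrically ergodic under a radial drift condition that forces Gaussian tails. We give a necessary and sufficient condition for every polynomial potential, and more generally for every semialgebraic potential, singular ones included: the target must have an exponential moment. The same condition characterizes exponential convergence in $L^2$ and the Poincaré inequality. We also find the sharp dependence on the starting point. The proof combines a general criterion, which contains the original theorem, with a new geometric fact: every such potential $\Phi$ admits a Lipschitz vector field $X$ with $X\cdot\nabla\Phi\ge\Phi-a$.

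## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^D$ be open and connected; the main case is $\Omega=\mathbb R^D$. A *potential* is a function $\Phi\in C^2(\Omega)$ that is bounded below, tends to $+\infty$ at each point of $\partial\Omega$, and has $e^{-\Phi}$ integrable. We add a constant so that $\Phi\ge1$. For $z=(q,p)\in\Omega\times\mathbb R^D$ put
$$k=|p|^2/2,\qquad H=\Phi(q)+k,\qquad \bar z=(q,-p).$$
Let $\mu\propto e^{-\Phi}dq$ and $\pi\propto e^{-H}dz$ be the associated probability measures. By conservation of energy, the Hamiltonian flow $\theta_t$ exists for all time.

Fix $\lambda>0$ and $\phi\in(0,\pi/2]$. The RHMC process $Z_t=(q_t,p_t)$ follows $\theta_t$ between the times $T_1<T_2<\cdots$ of a Poisson process of rate $1/\lambda$. At time $T_i$ the momentum is refreshed to $p'=p\cos\phi+\xi_i\sin\phi$, where the $\xi_i$ are independent standard Gaussian vectors.

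We write $P_t$ for the semigroup and $\|\cdot\|_s$ for the norm of $L^s(\pi)$. The total variation distance takes values in $[0,2]$. Constants $c,C>0$ may change from line to line and may depend on $\Phi,\lambda,\phi$.

### Previous results

The main theorem of Bou-Rabee and Sanz-Serna [4, Theorem 3.9] assumes $\Omega=\mathbb R^D$ and a condition of the form
$$q\cdot\nabla\Phi\ge b(\Phi+|q|^2)-a,\qquad b>0. \tag{1}$$
It concludes that
$$\|P_t(z,\cdot)-\pi\|_{TV}\le C\,(H(z)+|q|^2)\,e^{-rt}. \tag{2}$$
For $\phi=\pi/2$, Cañizo, Cao, Evans and Yoldaş [5] gave a constructive proof under (1). They obtained algebraic rates when $|q|^2$ in (1) is replaced by $|q|^\alpha$ with $\alpha<2$.

Hypocoercive methods give exponential convergence in $L^2(\pi)$ [1, 9, 11, 16]. They assume a Poincaré inequality for $\mu$ together with a second-order condition such as
$$\nabla^2\Phi\ge-C\qquad\text{or}\qquad|\nabla^2\Phi|\le C(1+|\nabla\Phi|). \tag{3}$$
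For the related Langevin diffusion, the second condition has been weakened [6, 15] to
$$|\nabla^2\Phi|\le\epsilon|\nabla\Phi|^2+C_\epsilon . \tag{4}$$
The recent accelerated rates for RHMC [3, 17, 18] assume convexity or semiconvexity.

These conditions exclude simple targets with curved valleys. Consider the Rosenbrock potential $\Phi_1$ and a potential $\Phi_2$ with Gaussian tails.

| | $\Phi_1=x^2+(y-x^2)^2$ | $\Phi_2=x^2+y^2+x^4(y-x^2)^2$ |
|---|---|---|
| $q\cdot\nabla\Phi\to-\infty$ along | $y=3x^2/2$ | $y=7x^2/6$ |
| $\partial_x^2\Phi\to-\infty$ along | $x=0,\ y>0$ | $y=2x^2$ |
| $\partial_x^2\Phi/(1+\lvert\nabla\Phi\rvert^2)\to\infty$ along | $y=x^2+1/2$ | $y=x^2$ |

Each of them violates (1), both alternatives in (3), and (4).

### New results

Call a set or function *tame* if it is definable in a fixed polynomially bounded o-minimal structure on the real field [10]. The reader may take "tame" to mean semialgebraic. This already includes all polynomials, all rational functions, and polynomially confined Lennard-Jones systems.

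Put $W_2(H)=H$, and $W_\alpha(H)=\exp(H^{2/\alpha-1})$ for $1\le\alpha<2$. Consider the estimate
$$\|P_t(z,\cdot)-\pi\|_{TV}\le C\,W_\alpha(H(z))\,e^{-rt}\quad\text{for some }C,r>0\text{ and all }z,t. \tag{E$_\alpha$}$$

**Theorem 1.** *Let $\Phi$ be a tame potential. For any $\lambda>0$ and $\phi\in(0,\pi/2]$, the following are equivalent.*

- (a) *RHMC is geometrically ergodic: there are $r>0$ and a finite function $C(z)$ with $\|P_t(z,\cdot)-\pi\|_{TV}\le C(z)e^{-rt}$ for all $z,t$.*
- (b) *There are $C,r>0$ with $\|P_tf-\pi(f)\|_2\le Ce^{-rt}\|f\|_2$ for all $f,t$.*
- (c) *$\operatorname{Var}_\mu f\le C\int|\nabla f|^2d\mu$ for all bounded $f\in C^1(\Omega)$.*
- (d) *$\int e^{s|q|}d\mu<\infty$ for some $s>0$.*
- (e) *$\Phi\ge c|q|$ for some $c>0$.*

*Moreover, for each $\alpha\in[1,2]$, the estimate $(\mathrm E_\alpha)$ holds if and only if $\Phi\ge c|q|^\alpha$ for some $c>0$. The original estimate (2) holds if and only if $\Phi\ge c|q|^2$.*

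Thus $\Phi_1$ satisfies $(\mathrm E_1)$ and $\Phi_2$ satisfies $(\mathrm E_2)$. Criteria for the Poincaré inequality with polynomial potentials are studied in [14]. To my knowledge, even the equivalence of (c) and (e) is new.

Sufficiency follows from the next two theorems, neither of which requires $\Phi$ itself to be tame. Their link is the condition
$$\text{there are a Lipschitz map }X:\Omega\to\mathbb R^D\text{ and }a\ge0\text{ with }X\cdot\nabla\Phi\ge\Phi-a. \tag{V}$$
Let $\Lambda(E)$ be the least number $\ge1$ that bounds $|\nabla\Phi|$ and the Lipschitz constants of $\Phi$ and $\nabla\Phi$ on $\{\Phi\le E\}$.

**Theorem 2.** *Let $\Phi$ be a potential satisfying (V) and $\Phi\ge c|q|^\alpha$, where $\alpha\in[1,2]$. If $\alpha=1$, assume also that $\log\Lambda(E)=o(E)$ as $E\to\infty$. Then $(\mathrm E_\alpha)$ and (b) hold for all $\lambda$ and $\phi$.*

This contains the theorem of [4]. Indeed, (1) gives (V) with $X=q/b$, and integrating (1) along rays gives $\Phi\ge c|q|^2$.

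**Theorem 3.** *Let $\Phi=\sum_{j=1}^m\ell_j\circ f_j$, where each $f_j\in C^1(\Omega)$ is tame, each $\ell_j\in C^1(\mathbb R)$ is convex, and each $\ell_j\circ f_j$ is bounded below. Then (V) holds. In particular, every tame potential satisfies (V).*

For example, (2) holds for every posterior with a Gaussian prior and a least-squares, logistic or Poisson likelihood whose predictors are arbitrary polynomials in the parameters.

The constants obtained here are not explicit. The improvement is in the class of targets, which is optimal among tame potentials. It does not replace the quantitative rates known under convexity.

## 2. The vector field: proof of Theorem 3

We use three standard facts [10]. In the semialgebraic case they are the Tarski–Seidenberg theorem, semialgebraic choice, and Puiseux expansion.

- **(T1)** A set defined from tame sets by a first-order formula is tame. In particular, derivatives of tame functions are tame.
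- **(T2)** A tame family of nonempty sets $(A_t)_{t>t_0}$ has a tame selection $t\mapsto x(t)\in A_t$.
- **(T3)** A tame function $h:(t_0,\infty)\to\mathbb R$ is $C^1$ for large $t$. Either it vanishes for large $t$, or there are $c\ne0$ and $\gamma\in\mathbb R$ with $h(t)\sim ct^\gamma$ and $th'(t)/h(t)\to\gamma$.

We also use the following theorem of Fefferman and Shvartsman [12, Theorem 1.1].

**Finiteness principle.** *Let $F$ assign a nonempty compact convex subset of $\mathbb R^D$ to each point of a metric space. Suppose that the restriction of $F$ to every set of at most $2^D$ points has a $K$-Lipschitz selection. Then $F$ has a $\gamma_DK$-Lipschitz selection, where $\gamma_D$ depends only on $D$.*

For $K\ge1$ and $q\in\Omega$, let $F_K(q)$ be the set of $v\in\mathbb R^D$ such that $|v|\le K|q|$ and, for every $j$,
$$|v\cdot\nabla f_j(q)|\le K|f_j(q)|,\qquad\text{and}\qquad \frac{v\cdot\nabla f_j(q)}{f_j(q)}\ge1\ \text{ if }\ |f_j(q)|\ge K .$$
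This set is compact and convex. Put $N=2^D$.

**Claim.** *There is $K$ such that, for all $q_1,\dots,q_N\in\Omega$, one can find $v_i\in F_K(q_i)$ with $|v_i-v_l|\le K|q_i-q_l|$ for all $i,l$.*

Suppose not. By (T1) and (T2), there are tame curves $q_1(t),\dots,q_N(t)$ such that no such vectors exist with $K=t$. Set
$$v_i(t)=2t\,q_i'(t).$$
Apply (T3) to the coordinates of the $q_i$, to the coordinates of the differences $q_i-q_l$, and to the functions $h_{ij}=f_j\circ q_i$. There is $\Gamma$ such that each of these finitely many functions satisfies $|2th'|\le\Gamma|h|$ for large $t$. Hence
$$|v_i|\le\Gamma|q_i|,\qquad|v_i-v_l|\le\Gamma|q_i-q_l|,\qquad|v_i\cdot\nabla f_j(q_i)|\le\Gamma|f_j(q_i)|.$$
If $|h_{ij}(t)|\ge t$ for arbitrarily large $t$, then the exponent of $h_{ij}$ is at least $1$. In that case
$$\frac{v_i\cdot\nabla f_j(q_i)}{f_j(q_i)}=\frac{2th_{ij}'}{h_{ij}}\ge1\quad\text{for large }t.$$
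So for large $t$ the vectors $v_i(t)$ meet every requirement with $K=t$. This contradiction proves the claim.

In particular, each $F_K(q)$ is nonempty. The finiteness principle gives a Lipschitz map $X$ with $X(q)\in F_K(q)$ for all $q$.

Fix $j$. Where $|f_j|<K$, both $\ell_j(f_j)$ and $X\cdot\nabla(\ell_j\circ f_j)$ are bounded. Where $|f_j|\ge K$, we have $X\cdot\nabla(\ell_j\circ f_j)=\beta y$ with $\beta\in[1,K]$ and $y=f_j\ell_j'(f_j)$. Convexity gives $y\ge\ell_j(f_j)-\ell_j(0)\ge-C$, and so $\beta y\ge y-KC$.

In both cases $X\cdot\nabla(\ell_j\circ f_j)\ge\ell_j\circ f_j-C'$. Summing over $j$ gives (V). ∎

## 3. Preliminaries on the process

**Energy increments.** Put $\chi=1-\cos\phi\in(0,1]$. Convexity of $|\cdot|^2$ gives $|p'|^2\le|p|^2\cos\phi+(1+\cos\phi)|\xi|^2$. So the energy $H'$ after a refreshment satisfies
$$H'-H\le|\xi|^2-\chi k. \tag{5}$$
In particular, $H(Z_t)\le H(Z_s)+\Xi_t$ for $s\le t$, where $\Xi_t=\sum_{T_i\le t}|\xi_i|^2$.

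**Time reversal.** The flow preserves $\pi$ and is reversed by the flip $z\mapsto\bar z$. The refreshment kernel $\mathcal R$ is $\pi$-reversible and commutes with the flip. The Poisson process on $[0,t]$ is invariant under $s\mapsto t-s$. Conditioning on its points shows that $\pi$ is invariant, and that under $\mathbb P_\pi$
$$(\bar Z_{t-s})_{0\le s\le t},\text{ made right-continuous, has the same law as }(Z_s)_{0\le s\le t}. \tag{6}$$
Thus the adjoint of $P_t$ in $L^2(\pi)$ is $P_t$ conjugated by the flip.

**A supermartingale.** Let $V>0$ be locally Lipschitz, with $\mathcal RV$ locally bounded. Let $\mathcal DV(z)$ be the upper right derivative of $s\mapsto V(\theta_sz)$ at $s=0$, and put
$$\rho=\frac{\mathcal DV}{V}+\frac1\lambda\Big(\frac{\mathcal RV}{V}-1\Big),\qquad M_t=\frac{V(Z_t)}{V(Z_0)}\exp\Big(-\int_0^t\rho(Z_s)\,ds\Big). \tag{7}$$
The function $V$ is absolutely continuous along each trajectory of the flow. By the formula for the extended generator of a piecewise deterministic process [7, §26] and the product rule, $M_t$ is a positive local martingale. It is therefore a supermartingale with $M_0=1$.

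The next lemma uses the two-refreshment argument of [4, 5].

**Lemma 4.** *There is a probability measure $\nu$ such that every compact $\mathcal K\subset\Omega\times\mathbb R^D$ has a constant $c>0$ with $P_1(z,\cdot)\ge c\nu$ for all $z\in\mathcal K$.*

*Proof.* Call an open ball $B$ good if the closure of the concentric ball $3B$ lies in $\Omega$. Put $U_R=\{|p|<R\}$. We claim that for each good $B$ and all $R,h>0$,
$$P_h(z,\cdot)\ge c\,\mathrm{Leb}|_{B\times U_R}\qquad(z\in B\times U_R). \tag{8}$$
By the Chapman–Kolmogorov equation, it suffices to treat small $h$.

Choose $\tilde\Phi\in C_c^2(\mathbb R^D)$ equal to $\Phi$ on $3B$, and let $s\in[h/2,h]$. For small $h$, consider the map from the initial momentum to the position at time $s$ under the $\tilde\Phi$-flow. Its derivative is within $s/2$ of $sI$. It is therefore a diffeomorphism of $\mathbb R^D$ with Jacobian at most $(3s/2)^D$.

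The trajectory joining two points of $2B$ in time $s$ stays within $h^2\sup|\nabla\tilde\Phi|$ of the segment between them. For small $h$ it stays in $3B$, so it is a $\Phi$-trajectory. Its momenta are uniformly bounded. Hence the kernel "refresh, flow for time $s$, refresh", started in $2B\times U_{R+1}$, dominates a fixed positive multiple of Lebesgue measure on that set.

Choose $h'\le h/4$ such that $\theta_s(B\times U_R)\subset2B\times U_{R+1}$ for $|s|\le h'$. Restrict to the event that $[0,h]$ contains exactly two refreshments, one in $[0,h']$ and one in $[h-h',h]$. Since the flow preserves volume, (8) follows.

Every good ball is joined to a fixed good ball $B_0$ by a finite chain of overlapping good balls. Apply (8) along the chain, with times adding up to $1$. By compactness, the lemma holds with $\nu$ uniform on $B_0\times U_1$. ∎

**Lemma 5.** *Let $\{H\le E_0\}$ be compact, with hitting time $\tau$. Suppose that $U(z)=\mathbb E_ze^{r\tau}\le Ce^{H(z)/8}$ for some $r>0$. Then $\|P_t(z,\cdot)-\pi\|_{TV}\le CU(z)e^{-ct}$.*

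*Proof.* The Markov property gives $\mathbb E_z[U(Z_1);\tau>1]\le e^{-r}U(z)$. On $\{\tau\le1\}$ we have $U(Z_1)\le Ce^{(E_0+\Xi_1)/8}$, which has finite mean. So $P_1U\le e^{-r}U+C$, and $P_nU\le e^{-rn}U+C'$ for all $n$.

Fix $R>2C'/(1-e^{-r})$, and choose $n\ge1$ with $Re^{-r(n-1)}\le1/2$. If $U(z)\le R$, then $\mathbb P_z(\tau\le n-1)\ge1/2$. Requiring no refreshment in $(\tau,n-1]$ gives
$$\mathbb P_z(H(Z_{n-1})\le E_0)\ge\tfrac12e^{-n/\lambda}.$$
By Lemma 4, $P_n(z,\cdot)\ge c\nu$ on $\{U\le R\}$.

Harris's theorem [13] states the following. Suppose a kernel $\mathcal P$ satisfies $\mathcal PU\le\gamma U+C'$ with $\gamma<1$, and has such a minorization on $\{U\le R\}$ for some $R>2C'/(1-\gamma)$. Then $\mathcal P^m(z,\cdot)$ is within $C(1+U(z))e^{-cm}$ of its unique invariant law. Apply this to $\mathcal P=P_n$, and use that the distance to $\pi$ is nonincreasing in $t$. ∎

## 4. Drift estimates

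In Sections 4–6 we assume the hypotheses of Theorem 2. The sublevel sets of $H$ are then compact. If $K$ is the Lipschitz constant of $X$, then $|X|\le C(1+|q|)\le C_X\Phi^{1/\alpha}$.

For $0<\delta\le1/8$ and $0<\epsilon\le1/3$, define
$$w=H^{2/\alpha-2},\qquad g(H)=\int_1^Hs^{2/\alpha-2}\,ds,\qquad u=\frac{p\cdot X(q)}{H},\qquad V=e^{\delta g(H)}(1+\epsilon\tanh u).$$
Correcting the energy by a term $p\cdot X(q)$ is a classical device [4, 15, 20]. Note that $1/H\le w\le1$ and $|u|\le C_X|p|\sqrt w$. Write $\rho=\rho_1+\rho_2$ for the flow and jump parts in (7).

**The flow part.** Put $K'=2K+1$. By (V),
$$\mathcal Du\le\frac{K|p|^2-\Phi+a}{H}=-1+\frac{K'k+a}{H}.$$
Since $\rho_1=\epsilon\operatorname{sech}^2(u)\,\mathcal Du/(1+\epsilon\tanh u)$, it follows that
$$\rho_1\le C_1\epsilon\ \text{ everywhere},\qquad\rho_1\le-\frac\epsilon3\operatorname{sech}^2u\ \text{ if }\ K'k+a\le\frac H2, \tag{9}$$
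where $C_1=2(K'+a)$.

**The jump part.** Primes on $H$ and $u$ denote values after a refreshment. Put
$$J=\mathbb E\,e^{\delta(g(H')-g(H))},\qquad I=\mathbb E\big[e^{\delta(g(H')-g(H))}\tanh u'\big].$$
Then $|I|\le J$ and
$$\lambda\rho_2=\frac{J+\epsilon I}{1+\epsilon\tanh u}-1. \tag{10}$$
Concavity of $g$ and (5) give $g(H')-g(H)\le w(|\xi|^2-\chi k)$. Also $\mathbb Ee^{s|\xi|^2}\le e^{2Ds}$ for $0\le s\le1/4$. Therefore
$$J\le\exp\big(\delta w(2D-\chi k)\big). \tag{11}$$

**Lemma 6.** *If $\alpha>1$, then $(\mathrm E_\alpha)$ holds.*

*Proof.* Take $\delta=1/8$, and note that $w\to0$ as $H\to\infty$. We choose a small $x_0\le1/(4K')$, then $\epsilon$, and finally take $H$ large.

*Case $kw\le x_0$.* Here $k/H\le x_0$ and $|u|\le C_X\sqrt{2x_0}$. For small $x_0$ and $H\ge4a$, (9) gives $\rho_1\le-\epsilon/4$.

Since $H'\ge\Phi\ge H/2$, we have $|u'|\le2C_X(|p|+|\xi|)\sqrt w$. Hence
$$|I|\le\mathbb E\big[e^{|\xi|^2/8}|u'|\big]\le C(\sqrt{x_0}+\sqrt w).$$
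Also $J\le1+Cw$. By (10), $\rho_2\le C_2(\epsilon\sqrt{x_0}+\sqrt w)$, with $C_2$ independent of $x_0$ and $\epsilon$. Fix $x_0$ so that also $C_2\sqrt{x_0}\le1/16$. Then $\rho\le-\epsilon/8$ for large $H$.

*Case $kw>x_0$.* For large $H$, (11) gives $J\le e^{-\chi x_0/16}$. Thus
$$\rho\le C_1\epsilon+\frac1\lambda\Big(e^{-\chi x_0/16}\,\frac{1+\epsilon}{1-\epsilon}-1\Big).$$
Fix $\epsilon$ so small that the right side is negative.

We have shown that $\rho\le-r<0$ outside some set $\{H\le E_0\}$. Stop $M_t$ at the hitting time $\tau$ of this set. Since $V\ge1/2$, we get $\mathbb E_ze^{r\tau}\le3e^{g(H(z))/8}$. As $g(H)\le H$, Lemma 5 gives
$$\|P_t(z,\cdot)-\pi\|_{TV}\le Ce^{g(H(z))/8}e^{-ct}.$$
The left side is at most $2$, so we may raise the bound to any power in $(0,1]$ at the cost of a constant factor. A small power gives $(\mathrm E_\alpha)$. ∎

When $\alpha=1$, we have $w=1$ and this argument fails. However, the troublesome terms of order $\epsilon$ in (10) are odd in $p$, so time reversal cancels them. The pairing of forward and backward paths below follows the idea of Peyre's proof of Carne's bound [19].

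**Lemma 7.** *Assume only (V) and $\Phi\ge c|q|$. There is $E_0$ such that the hitting time $\tau$ of $\{H\le E_0\}$ satisfies*
$$\big|\mathbb E_\pi[f(Z_0)h(Z_t);\tau>t]\big|\le3e^{-ct}\|f\|_2\|h\|_2\qquad\text{for all }f,h,t. \tag{12}$$

*Proof.* Use $V$ with $\alpha=1$ and $\delta=\epsilon^2$. The function $J$ is even in $p$. The functions $u$ and $I$ are odd in $p$; for $I$, replace $\xi$ by $-\xi$. By (10), (11) and $(1+\epsilon^2)/(1-\epsilon^2)\le e^{3\epsilon^2}$,
$$\rho_2(z)+\rho_2(\bar z)=\frac2\lambda\Big(\frac{J-\epsilon^2I\tanh u}{1-\epsilon^2\tanh^2u}-1\Big)\le\frac2\lambda\Big(e^{\epsilon^2(2D+3-\chi k)}-1\Big). \tag{13}$$
Put $k_0=(2D+4)/\chi$. We take $\epsilon$ small and then $H$ large. There are three cases.

1. Suppose $k\le k_0$. Then $u$ is bounded, so (9) gives $\rho_1\le-c\epsilon$ at $z$ and at $\bar z$. The right side of (13) is at most $C\epsilon^2$. These constants do not depend on $\epsilon$.
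2. Suppose $k>k_0$ and $K'k+a\le H/2$. Then $\rho_1\le0$ at both points, and (13) is at most $-2(1-e^{-\epsilon^2})/\lambda$.
3. Suppose $K'k+a>H/2$. Then $k$ is large, so (13) is at most $-1/\lambda$. The two flow terms add up to at most $2C_1\epsilon\le1/(2\lambda)$.

Thus $\rho(z)+\rho(\bar z)\le-2c$ outside some set $\{H\le E_0\}$.

Let $\hat M_t$ be the functional $M_t$ of (7), evaluated on the reversed path in (6). Since $V(z)/V(\bar z)\ge1/3$, on $\{\tau>t\}$ we have
$$M_t\hat M_t=\frac{V(Z_t)V(\bar Z_0)}{V(\bar Z_t)V(Z_0)}\exp\Big(-\int_0^t\big[\rho(Z_s)+\rho(\bar Z_s)\big]ds\Big)\ge\frac{e^{2ct}}9 .$$
So $1_{\{\tau>t\}}\le3e^{-ct}(M_t\hat M_t)^{1/2}$.

The supermartingale property gives $\mathbb E_\pi[f(Z_0)^2M_t]\le\|f\|_2^2$. By (6), also $\mathbb E_\pi[h(Z_t)^2\hat M_t]\le\|h\|_2^2$. The Cauchy–Schwarz inequality now gives (12). ∎

## 5. The case $\alpha=1$: every starting point

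Lemma 7 concerns the stationary process. To pass to a fixed starting point we need a smoothing estimate.

Put $\mathcal Gf=\lambda^{-1}\int_0^\infty e^{-s/\lambda}f\circ\theta_s\,ds$. The states $Y_i=Z_{T_i-}$ form a Markov chain with kernel $\mathcal{RG}$, and $Y_1$ has law $\mathcal G(Z_0,\cdot)$. Define
$$S_Ef=\mathcal{RG}(1_{\{H\le E\}}f),\qquad\sigma=\frac{2D}{2D-1}>1.$$
The next proof combines velocity averaging, as in DiPerna and Lions [8], with Moser's iteration.

**Lemma 8.** *For all $E\ge1$, $j\ge0$ and $f\ge0$, we have $\|S_E^jf\|_{2\sigma^j}\le Ce^{2DE}\|f\|_2$, with $C$ independent of $E$ and $j$.*

*Proof.* Put $h=1_{\{H\le E\}}f$ and $F=\mathcal Gh$. Both vanish outside the compact set $\{H\le E\}$; extend them by zero to $\mathbb R^{2D}$. In the sense of distributions,
$$p\cdot\nabla_qF=F_1+\operatorname{div}_pF_2,\qquad F_1=(F-h)/\lambda,\quad F_2=F\,\nabla\Phi .$$
Since the flow preserves volume, the Lebesgue $L^2$ norms of $F,F_1,F_2$ are at most $C\Lambda(E)e^{E/2}\|f\|_2\le Ce^E\|f\|_2$.

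Let $\psi$ be any translate of the density of $\xi\sin\phi$. Take the Fourier transform in $q$, with dual variable $\zeta$. For $|\zeta|\ge1$, put $b=|\zeta|^{1/2}$ and $\omega(p)=\psi(p)/(b+ip\cdot\zeta)$. Testing the equation against $\omega$ gives
$$\int\hat F\psi\,dp=\int\big[(b\hat F+\hat F_1)\,\omega-\hat F_2\cdot\nabla\omega\big]dp .$$
Integrating first in the direction of $\zeta$, we find
$$\int|\omega|^2dp\le\frac C{b|\zeta|},\qquad\int|\nabla\omega|^2dp\le\frac C{b|\zeta|}+\frac{C|\zeta|}{b^3},$$
uniformly over the translates. Hence
$$(1+|\zeta|)^{1/2}\Big|\int\hat F\psi\,dp\Big|^2\le C\int\big(|\hat F|^2+|\hat F_1|^2+|\hat F_2|^2\big)dp .$$
For $|\zeta|\le1$ this inequality is immediate from Cauchy–Schwarz.

For each $p$, the function $\mathcal RF(\cdot,p)$ is an average of $F$ against such a $\psi$. By Plancherel's theorem, its $H^{1/4}(\mathbb R^D)$ norm is at most $Ce^E\|f\|_2$. Use the Sobolev embedding $H^{1/4}\subset L^{2\sigma}$ and $e^{-\Phi}\le1$, and integrate in $p$ against the Gaussian. This gives
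$$\|S_Ef\|_{2\sigma}\le A\|f\|_2,\qquad A=Ce^E\ge1 .$$
Since $S_E$ is sub-Markov, $(S_Ef)^s\le S_E(f^s)$ for $s\ge1$. Thus $\|S_Ef\|_{2\sigma s}\le A^{1/s}\|f\|_{2s}$. Iterate with $s=1,\sigma,\sigma^2,\dots$ and use $\sum_{i\ge0}\sigma^{-i}=2D$. ∎

**Lemma 9.** *If $\alpha=1$, then $(\mathrm E_1)$ holds.*

*Proof.* Take $E_0$ and $\tau$ from Lemma 7, and let $\tau_1$ be the hitting time of $\{H\le E_0+1\}$. Define
$$f_n(y)=\mathbb P\big(H(Y_1),\dots,H(Y_n)>E_0\mid Y_1=y\big).$$
By (12) with $f=h=1$ and a Chernoff bound, there is $c_0>0$ such that
$$\|f_n\|_2^2\le\mathbb P_\pi(\tau\ge T_n)\le\mathbb P_\pi(\tau>\lambda n/2)+\mathbb P(T_n\le\lambda n/2)\le Ce^{-2c_0n}.$$
Fix $\eta\in(0,1]$ with $2D(2D+2)\eta\le c_0/2$. Given $z$, take any integer $n\ge H(z)/\eta$, and put
$$j=\lceil\eta n\rceil,\qquad E=(2D+2)j,\qquad E'=(4D+2)n.$$
The operator $\mathcal G$ is a contraction on every $L^s(\pi)$. So Lemma 8 gives
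$$\|\mathcal GS_E^jf_n\|_{2\sigma^j}\le Ce^{-c_0n/2}. \tag{14}$$

Let $\mathcal A$ be the event
$$T_{2n}\le4\lambda n,\qquad\sum_{i\le j}|\xi_i|^2\le2Dj,\qquad\sum_{i\le2n}|\xi_i|^2\le4Dn .$$
Chernoff bounds give $\mathbb P(\mathcal A^c)\le Ce^{-cn}$. By (5), on $\mathcal A$ any process started with energy at most $j+1$ has $H(Y_i)\le E$ for $i\le j+1$. It also has energy at most $E'$ up to time $T_{2n}$.

Put $L=\Lambda(E')+\sqrt{2E'}$, so that $L=e^{o(n)}$. On $\{H\le E'\}$, this number bounds $|\nabla H|$ and the Lipschitz constants of $H$ and of the Hamiltonian vector field. Let $B$ be the ball with centre $z$ and radius $e^{-4\lambda nL}/L$. Integrating $\nabla H$ along its radii shows that $B\subset\{H\le j+1\}$. Hence
$$\log\frac1{\pi(B)}\le CnL\le C\sigma^j, \tag{15}$$
uniformly in $z$ and $n$.

Run the processes from $z$ and from $z'\in B$ with the same $T_i$ and $\xi_i$. Refreshments do not increase their distance. On $\mathcal A$, Gronwall's inequality keeps this distance at most $1/L$ up to time $T_{2n}$, so the two energies differ by at most $1$.

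Suppose that $\mathcal A$ occurs and that the process from $z$ has $\tau_1>4\lambda n$. Then the chain from $z'$ has $H(Y_i)\le E$ for $i\le j+1$, and $H(Y_i)>E_0$ for $i\le j+n$. By the Markov property,
$$\mathbb P_z(\tau_1>4\lambda n,\ \mathcal A)\le\inf_{z'\in B}\mathcal GS_E^jf_n(z')\le\pi(B)^{-1/(2\sigma^j)}\,\|\mathcal GS_E^jf_n\|_{2\sigma^j}.$$
By (14) and (15), the right side is at most $Ce^{-c_0n/2}$.

We conclude that $\mathbb P_z(\tau_1>t)\le Ce^{-ct}$ for all $t\ge C'H(z)$, with constants independent of $z$. For small $r>0$, this gives
$$\mathbb E_ze^{r\tau_1}\le e^{rC'H(z)}+C\le Ce^{H(z)/8}.$$
Lemma 5 finishes the proof. ∎

## 6. Convergence in $L^2$: end of the proof of Theorem 2

It remains to prove (b). In this section $\|\cdot\|$ is the operator norm on $L^2(\pi)$, and $\pi$ also denotes the projection onto constants.

Since $\Phi\ge1$, the growth hypothesis implies $\Phi\ge c|q|$ for every $\alpha\in[1,2]$. So Lemma 7 applies; take $E_0$ and $\tau$ from it. Let $\mathcal K=\{H\le E\}$. By Cauchy–Schwarz and (5),
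$$\big|\mathbb E_z[(1_{\mathcal K^c}f)(Z_t);\tau\le t]\big|^2\le\mathbb P(\Xi_t>E-E_0)\,P_t(f^2)(z).$$
Together with (12), this gives
$$\|P_t1_{\mathcal K^c}\|\le3e^{-ct}+\mathbb P(\Xi_t>E-E_0)^{1/2}.$$
Choose $t$, and then $E$, so that the right side is at most $1/4$. Taking adjoints and using (6), we also have $\|1_{\mathcal K^c}P_t\|\le1/4$.

Put $N_s=P_s-\pi$, so that $\|N_s\|\le1$. By $(\mathrm E_\alpha)$, the operator $1_{\mathcal K}N_s1_{\mathcal K}$ tends to $0$ in norm on $L^\infty$ as $s\to\infty$. By (6) and duality, the same holds on $L^1$. By interpolation it holds on $L^2$. Now
$$N_{2t+s}=P_t1_{\mathcal K}N_s1_{\mathcal K}P_t+P_t1_{\mathcal K^c}N_sP_t+P_t1_{\mathcal K}N_s1_{\mathcal K^c}P_t .$$
Hence $\|N_{2t+s}\|\le3/4$ for large $s$. The semigroup property gives (b). ∎

## 7. Proof of Theorem 1

**Sufficiency.** Suppose that $\Phi$ is tame and $\Phi\ge c|q|^\alpha$ with $\alpha\in[1,2]$. Theorem 3 gives (V). The sublevel sets of $\Phi$ are compact subsets of $\Omega$, so $\Lambda(E)$ is finite. By (T1) and (T3), it grows at most polynomially. Theorem 2 now gives $(\mathrm E_\alpha)$ and (b). In particular, (e) implies (a) and (b).

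The next three implications do not use tameness.

**(b) ⇒ (c).** This is the argument behind the lower bound for lifts in [11]. Choose $t$ such that $P_t-\pi$ has $L^2$ norm at most $1/2$. For a bounded $C^1$ function $f(q)$ of mean zero, stationarity gives
$$\tfrac12\|f\|_2\le\|P_tf-f\|_2\le\Big(\mathbb E_\pi\Big|\int_0^tp_s\cdot\nabla f(q_s)\,ds\Big|^2\Big)^{1/2}\le t\,\|\nabla f\|_2 .$$

**(c) ⇒ (d).** A Poincaré inequality implies that Lipschitz functions have an exponential moment [2, Proposition 4.4.2].

**(a) ⇒ (d).** The generator applied to $H$ equals $\lambda^{-1}\sin^2\phi\,(D/2-k)$. Since $H\ge0$, localization gives $\mathbb E_z\int_0^t|p_s|^2ds\le C(H(z)+t)$. Therefore
$$\mathbb E_z|q_t-q_0|^2\le Ct\,(H(z)+t). \tag{16}$$

We may take $C(z)$ in (a) to be measurable. Choose a bounded set $B$ with $\pi(B)>0$ on which $C(z)\le C_0$, and let $B^-$ be its image under the flip. Put
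$$A_R=\{R\le|q|\le2R,\ H\le R\},\qquad t=\eta R .$$
By (16) and Chebyshev's inequality, we can fix $\eta>0$ such that $P_t(z,B^-)\le\pi(B)/2$ for all large $R$ and all $z\in A_R$. By (6),
$$\pi(B)\big(\pi(A_R)-C_0e^{-rt}\big)\le\mathbb P_\pi(Z_0\in B,\,Z_t\in A_R)=\mathbb P_\pi(Z_0\in A_R,\,Z_t\in B^-)\le\tfrac12\pi(A_R)\pi(B).$$
Thus $\pi(A_R)\le2C_0e^{-r\eta R}$. Also $\pi(|q|\le2R,\ H>R)\le CR^De^{-R/2}$. Summing over dyadic $R$ gives (d).

**(d) ⇒ (e).** If $\Omega$ is bounded, all the growth conditions hold trivially. Otherwise, for large $R$ the minimum
$$m(R)=\min\{\Phi(q):q\in\Omega,\ |q|=R\}$$
exists. By (T1)–(T3), it is attained along a tame curve $q(R)$, and $m(R)\sim cR^\gamma$ for some $\gamma\ge0$. The bound $\Phi\ge c|q|^\alpha$ is equivalent to $\gamma\ge\alpha$.

Let $\varrho(R)$ be the supremum of the radii $s\le1$ for which $B(q(R),s)\subset\{\Phi\le m(R)+1\}$. This function is positive and tame, so $\varrho(R)\ge R^{-n}$ for some $n$ and all large $R$. Hence
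$$\mu(|q|\ge R-1)\ge cR^{-nD}e^{-m(R)}.$$
Under (d), this forces $\gamma\ge1$. So (a)–(e) are equivalent.

**Sharpness of the weights.** Suppose that $(\mathrm E_\alpha)$ holds. Then (a) holds, so $\gamma\ge1$. Assume for contradiction that $\gamma<\alpha$; in particular $\gamma<2$.

Start from $z_R=(q(R),0)$ and take $t=\eta R^{2-\gamma}$ with $\eta\le1$. Then $t\le R^\gamma$, so (16) gives $\mathbb E_{z_R}|q_t-q_0|^2\le C\eta R^2$. Fix $\eta$ small. For large $R$, the set $\{|q|\le R/2\}$ has probability at most $1/4$ under $P_t(z_R,\cdot)$ and at least $3/4$ under $\pi$. Hence every prefactor in (a) satisfies
$$C(z_R)\ge\exp(r\eta R^{2-\gamma}). \tag{17}$$
On the other hand,
$$\log W_\alpha(H(z_R))=O\big(R^{2\gamma/\alpha-\gamma}+\log R\big)=o(R^{2-\gamma}).$$
This is a contradiction, so $\gamma\ge\alpha$.

Finally, (17) rules out every polynomial prefactor when $\gamma<2$. So (2) forces $\Phi\ge c|q|^2$. Conversely, that bound gives $(\mathrm E_2)$ and hence (2). ∎
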